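\documentclass[secnumarabic,amsmath,amssymb,nofootinbib,aps,onecolumn]{revtex4}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Minimal deviation of a massive localised wave function from geodesic motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mean trajectory of a localised solution of the Klein-Gordon equation is determined in a general globally hyperbolic spacetime. No expansion in the curvature is made, and the error is bounded uniformly over all sufficiently localised states. Initially spherical modes are shown to follow all time-like geodesics, at the order of the Compton wavelength, if and only if the spacetime has constant curvature. In the Schwarzschild geometry, it is proved that no localised state of any shape follows a geodesic. On every time-like geodesic segment outside the black hole or falling into it, the mean trajectory misses all nearby geodesics by at least a state-independent multiple of the Compton wavelength, and this order is attained. For radial fall, the residual force obeys a sharp inequality that contains neither the state nor the mass.
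\end{abstract}

\maketitle

\section{Introduction}

A wave function has a finite extent, so it samples the geometry around the geodesic on which it is launched. Exirifard and Karimi \cite{EK} studied this effect for a massive scalar particle, using a Schr\"odinger equation in Fermi coordinates. Keeping the Newtonian potential at first order in the curvature, they found that non-spherical Hermite-Gauss modes feel a residual force, while spherical modes stay on the geodesic. This leaves open whether a suitable choice of state can really remove the deviation.

Several works bear on the question. Effective descriptions of a localised particle are given in \cite{Perche,Balsells}. Emelyanov \cite{Emelyanov} computed corrections to the free fall of particular packets, and argued that the uncertainty principle is at odds with its universality. Burman, Krishnan and Parajuli \cite{Burman} derived geodesic motion of the energy centroid in the monopole approximation. The closest rigorous result is that of Collingbourne, Oancea and Sbierski \cite{COS}, who obtained the first correction to the centroid of a Gaussian beam of light in a medium, with error constants that depend on the beam profile. Within Dixon's theory of extended bodies \cite{Dixon}, Amancio, Mosna and Vieira \cite{Amancio} showed that a body which is kept spherical follows a geodesic in vacuum through quadrupole order. Here we derive an equation of motion whose error is uniform in the state, and use it to bound the deviation from below for all localised states at once. To our knowledge, neither such a bound nor the characterisation of constant curvature given below has been obtained before.

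Section \ref{sec:states} defines the localised states and collects the estimates that we need. Section \ref{sec:KG} constructs the corresponding exact solutions of the Klein-Gordon equation. Section \ref{sec:force} derives the residual force and its error bound (Result 1). The force contains that of \cite{EK}, together with gravitomagnetic terms and a dependence on the history of the wave function, both of the same order in the inverse mass. Section \ref{sec:sph} shows that initially spherical modes follow all geodesics only in spacetimes of constant curvature (Result 2).

Section \ref{sec:Schw} turns to the Schwarzschild geometry. Sections \ref{sec:noncirc} and \ref{sec:circ} prove that the residual force cannot vanish identically, for any state or orbit. Section \ref{sec:min} deduces that the smallest possible deviation is of the order of the Compton wavelength (Result 3). Section \ref{sec:radial} gives explicit constants for radial fall, and Section \ref{sec:concl} discusses the scope of the results.

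\section{Localised wave functions in the rest frame}
\label{sec:states}

We set $\hbar=c=1$ and write $h=1/m$ for the reduced Compton wavelength. The spacetime is smooth, connected, four-dimensional and globally hyperbolic, with the sign conventions of Misner, Thorne and Wheeler. Let $\gamma$ be a time-like geodesic segment with velocity $u$ and proper time $0\le\tau\le\tau_1$. In Fermi coordinates $(\tau,x^a)$ on a thin tube around $\gamma$, the metric is \cite{Fermi}
\begin{align}
g_{00}&=-1-\E_{ab}x^ax^b-\tfrac13R_{0a0b;c}x^ax^bx^c+O(x^4), & \E_{ab}&=R_{0a0b},\nonumber\\
g_{0a}&=A_a+O(x^3),\qquad g_{ab}=\delta_{ab}+O(x^2), & A_a&=-\tfrac23R_{0bac}x^bx^c .
\label{metric}
\end{align}

Let $z=(x,v)$, where $v$ is the canonical momentum per unit mass, quantised as $\hat v=-ih\partial_x$. We fix a Rayleigh time $\tau_R$ and put
\begin{equation}
|z|^2=|x|^2/\tau_R^2+|v|^2,\qquad \hat K=\hat x^2/\tau_R^2+\hat v^2 .
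\end{equation}
The eigenfunctions of $\hat K$ are the Hermite-Gauss modes $|\vec n\rangle$ of waist $w_0=\sqrt{2h\tau_R}$. Their eigenvalues are $(2n_1+2n_2+2n_3+3)h/\tau_R$. Let $\mathcal H_\delta$ be the span of the modes with eigenvalue at most $\delta^2$. We call a pure or mixed state \emph{$\delta$-localised} if it is supported in $\mathcal H_\delta$ and satisfies the rest frame conditions $\av{\hat x}=\av{\hat v}=0$. The number $\delta$ will be small, but it need not decrease with the mass. Arbitrary superpositions, with mode numbers up to about $\delta^2m\tau_R/2$, are therefore allowed.

The covariance matrix $\sigma$ and the spread $\Delta$ of the state are
\begin{equation}
\sigma_{ij}=\tfrac12\av{\hat z_i\hat z_j+\hat z_j\hat z_i},\qquad \Delta^2=\av{\hat K},\qquad 3h/\tau_R\le\Delta^2\le\delta^2 .
\label{spread}
\end{equation}
The matrix $\sigma$ is real and positive, and $\Delta^2$ is a weighted trace of it. The lower bound in \eqref{spread} is the uncertainty principle.

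Throughout, $C$ and the constants in $O(\cdot)$ may depend on the metric, on $\gamma$ and on $\tau_R$. In the semiclassical estimates they never depend on $m$, $\delta$ or the state. We write $\hat a=\Op(a)$ for Weyl quantisation and $\{a,b\}=\partial_xa\cdot\partial_vb-\partial_va\cdot\partial_xb$. We use the following standard facts about smooth, compactly supported symbols \cite{Semi}.
\begin{enumerate}
\item[(W1)] The operator $\hat a$ is bounded uniformly in $h$, and is Hermitian for real $a$. Also, $\Op(z_ia)=\frac12(\hat z_i\hat a+\hat a\hat z_i)$.
\item[(W2)] The symbol of $\hat a\hat b$ has an expansion $ab+\frac{ih}2\{a,b\}+\cdots$ whose terms are local in $a$ and $b$. The symbol of $[\hat a,\hat b]/ih$ is $\{a,b\}+O(h^2)$. One factor may be a differential operator.
\item[(W3)] Let $ih\partial_\tau\Psi=\hat H\Psi$ with a real symbol $H=H_0+O(h^2)$, and let $\mathcal F_\tau$ be the flow of $H_0$. Then $\av{\hat a}_\tau=\av{\Op(a\circ\mathcal F_\tau)}_0+O(h^2)$ for bounded times, uniformly in the normalised state. This is Egorov's theorem.
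\item[(W4)] Fix $\delta_0$, and let $\Psi(0)\in\mathcal H_{\delta_0}$ be normalised. If a symbol $a$, which may here grow polynomially, vanishes near $\mathcal F_\tau(\{|z|\le\delta_0\})$, then $\hat a\Psi(\tau)=O(h^\infty)$ uniformly. This combines the functional calculus for $\hat K$ with Egorov's theorem to all orders.
\end{enumerate}

We also need to bound higher moments by the second moments. Let $a$ be compactly supported with $a=O(|z|^p)$, where $p=3$ or $4$. Writing $\hat z$ in ladder operators gives
\begin{equation}
\|\hat z_{i_1}\cdots\hat z_{i_j}\Psi\|\le C\|\hat K^{j/2}\Psi\|\le C\delta^{j-1}\Delta,\qquad \Psi\in\mathcal H_\delta,\quad 1\le j\le4 .
\label{ladder}
\end{equation}
By Taylor's formula, $a=\sum_{|\alpha|=p}z^\alpha a_\alpha$ with compactly supported $a_\alpha$. By (W1), $\hat a$ is then a sum of products in which $p$ factors $\hat z$ stand on the two sides of some $\hat a_\alpha$. If both sides carry a factor, the Cauchy-Schwarz inequality and \eqref{ladder} bound the expectation value by $C\delta^{p-2}\Delta^2$. Otherwise we commute one factor through $\hat a_\alpha$. The commutator contributes at most $Ch\delta^{p-2}\Delta$, and $h\le C\Delta$. Hence
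\begin{equation}
|\av{\hat a}|\le C\delta^{p-2}\Delta^2 .
\label{remainder}
\end{equation}
The rest frame conditions were not used, so \eqref{remainder} extends to mixtures by linearity.

\section{Generally curved spacetime geometry}

\subsection{Positive-frequency solutions}
\label{sec:KG}

We first attach a solution of $(\Box-m^2)\varphi=0$ to each state, by a reduction of the Foldy-Wouthuysen type. Let $N$, $N^a$ and $q_{ab}$ be the lapse, shift and spatial metric of the Fermi slices, and define
\begin{equation}
\nu=\frac{\sqrt{\det q}}{N},\quad \Phi=\nu^{1/2}\varphi,\quad s=-N^av_a,\quad \lambda=N\sqrt{1+q^{ab}v_av_b},\quad \D=ih\partial_\tau-\hat s .
\end{equation}
The differential operators $\nu^{-1/2}\sqrt{-g}\,(h^2\Box-1)\nu^{-1/2}$ and $\D^2-\Op(\lambda^2)$ are real and formally self-adjoint. They have the same second-order part and the same term of order $h^0$. They therefore differ by $h^2$ times a real function, and the Klein-Gordon equation is exactly
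\begin{equation}
\D^2\Phi=\Op(\lambda^2+h^2V)\Phi
\label{KG}
\end{equation}
for some smooth real $V(\tau,x)$. A coupling to the scalar curvature would change only $V$. The density of the conserved Klein-Gordon charge, and the mean trajectory that it defines in the tube, are
\begin{equation}
J=h\sqrt{-g}\,g^{0\mu}\operatorname{Im}(\bar\varphi\,\partial_\mu\varphi)=\operatorname{Re}(\bar\Phi\,\D\Phi),\qquad X^a(\tau)=\frac{\int x^aJ\,d^3x}{\int J\,d^3x}.
\label{X}
\end{equation}

A solution of $\D\Phi=\Lambda\Phi$ solves \eqref{KG} provided that
\begin{equation}
\Lambda^2+[\D,\Lambda]=\Op(\lambda^2+h^2V).
\label{Riccati}
\end{equation}
We solve this for the symbol of $\Lambda$ as a formal series in $h$, starting with the positive root $\lambda$. By (W2), each further coefficient is obtained from the earlier ones on division by $2\lambda>0$. With the notation $a'=\partial_\tau a+\{a,s\}$, the symbol is $\lambda-ih\lambda'/(2\lambda)+O(h^2)$. In the same way we construct the Hermitian square root $S$ of $G=\frac12(\Lambda+\Lambda^\dagger)$, and its inverse. The symbol of $S$ is $\sqrt\lambda+O(h^2)$. The function $\Psi=S\Phi$ then obeys
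\begin{equation}
ih\partial_\tau\Psi=\hat H\Psi,\qquad \hat H=\hat s+(S\Lambda+[\D,S])S^{-1}.
\label{Sch}
\end{equation}
We have $S(\hat H-\hat H^\dagger)S=G\Lambda-\Lambda^\dagger G+[\D,G]$. This is the anti-Hermitian part of the left side of \eqref{Riccati}, so it vanishes, and the symbol $H$ is real. Its term of order $h$ is $-i\lambda'/(2\lambda)+i(\sqrt\lambda)'/\sqrt\lambda=0$. Thus
\begin{equation}
H=H_0+O(h^2),\qquad H_0=N\sqrt{1+q^{ab}v_av_b}-N^av_a .
\end{equation}
The flow of $H_0$ is the time-like geodesic flow, parametrised by $\tau$. We write $x(\tau;z)$ for the geodesic with initial data $z$.

To turn the formal series into operators, we sum them by Borel's lemma and cut them off outside a fixed neighbourhood of $z=0$ lying over the tube. We choose $\delta_0$ so small that the orbits with $|z|\le2\delta_0$ stay inside that neighbourhood. Given $\Psi(0)\in\mathcal H_{\delta_0}$, we solve \eqref{Sch} and cut off $\nu^{-1/2}S^{-1}\Psi$ near the wall of the tube. By (W2) and (W4), the resulting function $\varphi_{\rm app}$ solves the Klein-Gordon equation up to an error that is $O(h^\infty)$ with all its derivatives.

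For a thin tube, the initial disc is compact, space-like and acausal, so it extends to a space-like Cauchy surface \cite{BS}. \emph{The solution attached to the state} is the exact solution $\varphi$ that has the Cauchy data of $\varphi_{\rm app}$ on the disc and zero data elsewhere. As in the theory of Gaussian beams \cite{Sbierski}, we apply the energy estimate to $\varphi-\varphi_{\rm app}$. On a compact region, the estimate for the energy density $|\partial\varphi|^2+m^2|\varphi|^2$ has constants independent of $m$. Commuting with derivatives and using the Sobolev inequality, we find that $\varphi-\varphi_{\rm app}$ and its derivatives are $O(h^\infty)$ in the tube. Other choices of summation and cut-off likewise change $\varphi$ by $O(h^\infty)$. For a mixed state, $J$ is averaged over the mixture.

It follows that $\int J\,d^3x=1+O(h^\infty)$ and $X=\operatorname{Re}\av{S^{-1}x\Lambda S^{-1}}_\tau+O(h^\infty)$. The symbol of $S^{-1}x\Lambda S^{-1}$ starts with $x$. Its term of order $h$ is imaginary, and drops out of the real part. Differentiating an expectation value replaces its symbol $a$ by $\partial_\tau a+\{a,H_0\}+O(h^2)$. So (W3) gives
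\begin{equation}
\partial_\tau^jX(\tau)=\av{\Op(\partial_\tau^jx(\tau;z))}_0+O(h^2),\qquad j=0,1,2 .
\label{Egorov}
\end{equation}
By (W4), the symbol on the right may be cut off outside $|z|\le2\delta_0$.

\subsection{Residual net force}
\label{sec:force}

We now expand $x(\tau;z)$ in $z$. By \eqref{metric}, the geodesic Lagrangian is
\begin{equation}
L=-1+\tfrac12\dot x^2-\tfrac12\E_{ab}x^ax^b-\tfrac16R_{0a0b;c}x^ax^bx^c+A_a\dot x^a
\end{equation}
up to quartic terms in $(x,\dot x)$. The cyclic identity gives $\partial_aA_c-\partial_cA_a=2R_{0bac}x^b$. The Bianchi identity gives $R_{0b0c;a}-R_{0b0a;c}=\dot R_{0bac}$. Up to cubic terms, the equation of motion is therefore $\ddot x+\E x=f(x)$, with
\begin{align}
f_a(x)&=-\tfrac12R_{0(a|0|b;c)}x^bx^c+\tfrac23\dot R_{0bac}x^bx^c+2R_{0bac}x^b\dot x^c \label{fsym}\\
&=\big(-\tfrac12R_{0b0c;a}+\dot R_{0bac}\big)x^bx^c+2R_{0bac}x^b\dot x^c . \label{f}
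\end{align}
This is the second-order geodesic deviation equation of Hodgkinson and Ba\.za\'nski \cite{Deviation}. Since $v=\dot x+A$ up to cubic terms, we have $x(\tau;z)=\xi+y+O(|z|^3)$. Here $\xi$ is the Jacobi field with initial data $z$, and $y$ is quadratic in $z$:
\begin{equation}
\ddot\xi+\E\xi=0,\qquad \ddot y+\E y=f(\xi),\qquad y(0)=0,\quad \dot y(0)=-A(\xi(0)) .
\end{equation}

Insert this expansion in \eqref{Egorov}. The linear term vanishes by the rest frame conditions, and the quadratic term depends only on $\sigma$. To express it, write $\sigma=\sum_jz_jz_j^T$ with real vectors $z_j$. Let $\xi_j$ be the corresponding Jacobi fields, and define
\begin{equation}
f[\sigma]=\sum_jf(\xi_j),\qquad \ddot Y+\E Y=f[\sigma],\qquad Y(0)=0,\quad \dot Y(0)=-\av{A}.
\label{Y}
\end{equation}
Both $f[\sigma]$ and $Y$ are linear in $\sigma$. The cubic remainder and its $\tau$ derivatives are bounded by \eqref{remainder} with $p=3$. In a state of definite parity only the even part of the remainder contributes, so $p=4$ applies. Finally, $h^2\le C\delta^2\Delta^2$ by \eqref{spread}. Writing $\|\cdot\|$ for the maximum over the segment, we have proved the following.

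\medskip\noindent\textbf{Result 1.} \emph{There are $\delta_0$, $m_0$ and $C$ such that, for $m\ge m_0$ and $\delta\le\delta_0$, every $\delta$-localised state satisfies}
\begin{equation}
\|\partial_\tau^j(X-Y)\|\le C\delta\,\Delta^2,\qquad j=0,1,2 .
\label{R1}
\end{equation}
\emph{For a state of definite parity, $\delta$ may be replaced by $\delta^2$ on the right.}

\medskip
We call $F=mf[\sigma]$ the residual force. The force of \cite{EK} is obtained by keeping the first term of \eqref{fsym} and replacing the Jacobi fields by straight lines. The other two terms come from $g_{0a}$. The antisymmetric part of the last one is the Mathisson-Papapetrou force on the orbital angular momentum of the wave function. The Jacobi fields carry the tidal history. For a fixed mode, all these contributions to $F$ are of order $m^0$.

A small change of the reference geodesic should not count as a deviation. We therefore measure the distance of $X$ from all the nearby geodesics:
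\begin{equation}
d=\inf_{|z|\le\delta_0}\|X-x(\cdot\,;z)\| .
\end{equation}
For small $\delta_0$ we have $\|x(\cdot\,;z)\|\ge|z|/C$, while $\|X\|\le C\Delta^2$. Only $|z|\le C\Delta^2$ therefore matters in the infimum, and there $x(\cdot\,;z)$ differs from its Jacobi field by $O(\Delta^4)$. So $d$ equals the distance of $Y$ from the space of Jacobi fields, up to $C\delta\Delta^2$. That distance and $\|f[\sigma]\|$ are seminorms on the symmetric $6\times6$ matrices. They have the same kernel, and hence are equivalent. This gives
\begin{equation}
C^{-1}\|f[\sigma]\|-C\delta\Delta^2\;\le\; d\;\le\; C\|f[\sigma]\|+C\delta\Delta^2 .
\label{dist}
\end{equation}

\subsection{Initially spherical wave functions}
\label{sec:sph}

We call a family of $\delta$-localised states \emph{spherical} if $\delta\to0$ as $m\to\infty$ and its initial symmetrised moments are
\begin{equation}
\av{x^ax^b}=h\alpha\,\delta^{ab},\qquad \av{x^av^b}=h\beta\,\delta^{ab},\qquad \av{v^av^b}=h\kappa\,\delta^{ab},
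\label{sph}
\end{equation}
with fixed $\alpha>0$, $\beta$ and $\kappa$. The modes $|n,n,n\rangle$ of \cite{EK} are examples, with $\alpha=(n+\frac12)\tau_R$, $\beta=0$ and $\kappa=\alpha/\tau_R^2$. By \eqref{dist}, $md\to0$ if $F\equiv0$ on the segment, and otherwise $md$ stays bounded away from zero.

Fix one such family, and suppose that $F\equiv0$ for every point and velocity at which it is launched. At $\tau=0$, Eq.~\eqref{f} gives
\begin{equation}
F_a(0)=\alpha Z_a+2\beta R_{0a}=0,\qquad Z_a=-\tfrac12R_{00;a}+\dot R_{0a},
\label{F0}
\end{equation}
where $R_{\mu\nu}$ is the Ricci tensor. This holds at each point of each geodesic, so the $\tau$ derivative of $\alpha Z_a+2\beta R_{0a}$ vanishes too. By the Jacobi equation, the initial rates of change of $m\sum_j\xi_j^b\xi_j^c$ and $m\sum_j\xi_j^b\dot\xi_j^c$ are $2\beta\delta^{bc}$ and $\kappa\delta^{bc}-\alpha\E_{bc}$. Using \eqref{F0}, we find
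\begin{equation}
\dot F_a(0)=2\beta Z_a+2\kappa R_{0a}-2\alpha R_{0bac}\E_{bc}=-2\alpha R_{0bac}(\E_{bc}-\rho\,\delta_{bc}),\qquad \rho=\frac\kappa\alpha-\frac{2\beta^2}{\alpha^2}.
\label{F1}
\end{equation}
Now regard $\E$, at a fixed point, as a function of the unit time-like vector $u$. The derivative of $\tr(\E-\rho)^2$ under a boost along the axis $a$ is $4R_{0bac}(\E_{bc}-\rho\delta_{bc})$. Thus $\dot F(0)=0$ forces $\tr(\E-\rho)^2$ to be independent of $u$. This trace is a sum of squares, so $\E$ is bounded over all observers.

Bounded time-like sectional curvature is known to imply constant curvature \cite{Bounded}, and we recall the short argument. Take orthonormal $e,e'\perp u$, and let $u_\vartheta=u\cosh\vartheta+e'\sinh\vartheta$. Then
\begin{equation}
R(e,u_\vartheta,e,u_\vartheta)=\cosh^2\!\vartheta\,R(e,u,e,u)+\sinh2\vartheta\,R(e,u,e,e')+\sinh^2\!\vartheta\,R(e,e',e,e').
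\end{equation}
This is bounded as $\vartheta\to\pm\infty$ only if $R(e,u,e,e')=0$ and $R(e,u,e,u)=-R(e,e',e,e')$. It is then independent of $\vartheta$. Exchanging $e$ and $e'$ shows that $\E$ is a multiple of the identity, and the independence of $\vartheta$ shows that the multiple is the same for all $u$. All time-like planes at the point thus have the same sectional curvature. They form an open set of planes, so they determine the Riemann tensor. By Schur's lemma, the curvature is constant.

Conversely, constant curvature gives $R_{0bac}=0$ and $\nabla R=0$, so $f=0$. We have proved:

\medskip\noindent\textbf{Result 2.} \emph{Fix any spherical family. It satisfies $md\to0$ as $m\to\infty$ on every time-like geodesic segment if and only if the spacetime has constant curvature.}

\medskip
In particular, in every non-flat vacuum spacetime there are geodesics which the fundamental Gaussian mode fails to follow. In vacuum, \eqref{F0} holds automatically, and \eqref{F1} gives
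\begin{equation}
F_a=-2\alpha\tau\,R_{0bac}R_{0b0c}+O(\tau^2).
\end{equation}
The leading term is proportional to Bel's super-Poynting vector. It is quadratic in the curvature, and so lies beyond the order kept in \cite{EK}. There is no conflict with \cite{Amancio}, because a free wave function has no internal stresses to keep it spherical.

\section{Schwarzschild spacetime geometry}
\label{sec:Schw}

One might still hope to cancel the force by adapting the state to the orbit. We now show that this is impossible around a Schwarzschild black hole. We set the Schwarzschild radius to $r_s=1$. Let $\gamma$ be a segment of any time-like geodesic that meets the exterior region. We take it to be equatorial, with energy $E>0$ and angular momentum $l\ge0$ per unit mass, and define
\begin{equation}
k=\frac lr,\quad \Gamma=\sqrt{1+k^2},\quad \mu=\frac1{2r^3},\quad B=3\mu k\Gamma,\quad \omega=\frac{El}{r^2+l^2}.
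\end{equation}
Then
\begin{equation}
\dot r^2=E^2-\Big(1-\frac1r\Big)\Gamma^2,\qquad \dot B=-\frac{B\dot r}{r}\,\frac{4+5k^2}{\Gamma^2},\qquad B\omega=\frac{3\mu Ek^2}{r\Gamma}.
\end{equation}

We use Marck's frame \cite{Marck}. Write $u=\Gamma\hat n+k\hat\phi$, with $\hat n$ a unit time-like vector in the $(t,r)$ plane. Let $e_1$ be the unit vector in that plane orthogonal to $\hat n$, oriented so that $e_1(r)=E/\Gamma$. Let $e_2=k\hat n+\Gamma\hat\phi$, and let $e_3$ be normal to the equatorial plane. Then $\nabla_ue_1=\omega e_2$, $\nabla_ue_2=-\omega e_1$ and $\nabla_ue_3=0$. In this section, $x_i$ are the components of a Jacobi field in this frame. Its covariant velocity has components $v_1=\dot x_1-\omega x_2$, $v_2=\dot x_2+\omega x_1$ and $v_3=\dot x_3$.

With $\Pi$ and $\Sigma$ the area forms of the $(t,r)$ planes and of the spheres, the Riemann tensor is
\begin{equation}
R_{\alpha\beta\gamma\delta}=-\mu(g_{\alpha\gamma}g_{\beta\delta}-g_{\alpha\delta}g_{\beta\gamma})+3\mu(\Sigma_{\alpha\beta}\Sigma_{\gamma\delta}-\Pi_{\alpha\beta}\Pi_{\gamma\delta}).
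\end{equation}
We have $\Pi(u,x)=\Gamma x_1$, $\Sigma(u,x)=kx_3$, $\Pi(e_2,e_1)=k$ and $\Sigma(e_2,e_3)=\Gamma$. Both forms are parallel along the $(t,r)$ planes, while
\begin{equation}
(\nabla_{\hat\phi}\Pi)(u,x)=\frac{Ex_2-k\dot rx_1}{r\Gamma},\qquad (\nabla_{\hat\phi}\Sigma)(u,x)=-\frac{\dot rx_3}{r}.
\end{equation}
The ingredients of \eqref{f} are therefore
\begin{align}
U\equiv R_{0b0c}x^bx^c&=\mu\big[-(2+3k^2)x_1^2+x_2^2+(1+3k^2)x_3^2\big],\label{tidal}\\
R_{0bac}x^bv^c&=B\,(x_1v_2,\;x_3v_3-x_1v_1,\;-x_3v_2)_a,\label{magnetic}\\
R_{0b0c;1}x^bx^c&=-\frac{3E}{r\Gamma}U,\\
R_{0b0c;2}x^bx^c&=-\frac{3k\dot r}{r\Gamma}U+\frac{6\mu\Gamma}{r}\big[k\dot r(x_1^2-x_3^2)-Ex_1x_2\big],\\
R_{0b1c;0}x^bx^c&=\dot Bx_1x_2+B\omega(x_2^2-x_3^2),\\
R_{0b2c;0}x^bx^c&=\dot B(x_3^2-x_1^2)-B\omega x_1x_2 .
\end{align}
The last two lines follow by differentiating \eqref{magnetic} covariantly, with $v$ set equal to a parallel vector $x$. Adding the terms gives the two in-plane components of the force:
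\begin{align}
f_1&=\frac{3\mu E}{2r\Gamma}\big[-(2+3k^2)x_1^2+(1+2k^2)x_2^2+\Gamma^2x_3^2\big]+\dot Bx_1x_2+2Bx_1v_2,\label{f1}\\
f_2&=-\frac{\dot B}2x_1^2+\frac{B\dot r}{2r}\Big(\frac{x_2^2}{\Gamma^2}-5x_3^2\Big)+\frac{3\mu E}{r\Gamma}x_1x_2+2B(x_3v_3-x_1v_1).\label{f2}
\end{align}

Our aim is to prove that, for finitely many real Jacobi fields orthogonal to $u$,
\begin{equation}
\sum_jf(\xi_j)=0\ \text{on an interval}\quad\Longrightarrow\quad \xi_j=0\ \text{for all }j .
\label{claim}
\end{equation}
We assume the left side. By analyticity, it then holds along the whole geodesic. It suffices to show that $x_1\equiv0$ for each $\xi_j$, because \eqref{f1} then becomes a positive combination of $x_2^2$ and $x_3^2$.

\subsection{Non-circular geodesics}
\label{sec:noncirc}

Choose an exterior interval on which $\dot r\ne0$. The Jacobi fields are obtained there by quadratures, as in \cite{BJ}. Let $T$, $P$ and $\Theta$ be the variations of $t$, $\phi$ and the latitude at fixed $r$. Let $\epsilon$ and $\eta$ be the variations of $E$ and $l$. Projection on the frame gives
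\begin{equation}
x_1=-\frac{\dot r}{\Gamma}T,\qquad x_2=r\Gamma(P-\omega T),\qquad x_3=r\Theta .
\label{Jac}
\end{equation}
Varying $dt/dr=E/[(1-1/r)\dot r]$, $d\phi/dr=l/(r^2\dot r)$ and the equation for the latitude gives
\begin{equation}
\frac{dT}{dr}=\frac{-\Gamma^2\epsilon+El\eta/r^2}{\dot r^3},\qquad
\frac{dP}{dr}=\frac{-El\epsilon+(E^2-1+1/r)\eta}{r^2\dot r^3},\qquad
\frac{d^2\Theta}{d\zeta^2}=-l^2\Theta,
\label{quad}
\end{equation}
where $d\zeta=dr/(r^2\dot r)$. The six real constants in these solutions give all the Jacobi fields orthogonal to $u$.

The relations $\sum_jf_1(\xi_j)=\sum_jf_2(\xi_j)=0$ are now identities between analytic functions of $r$. We may continue them into the complex $r$ plane, whatever the physical range of $r$. Positivity is lost in general under continuation, but the constants $\epsilon_j$ and $\eta_j$ remain real. The use of monodromy for variational equations is borrowed from the theory of non-integrability \cite{MRS}.

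\emph{Step 1: the singularity.} Consider a field with $\epsilon=l\eta=0$, allowing complex constants. Then $T$ is constant. As $r\to0$, on any branch,
\begin{equation}
x_1^2=T^2\Big(\frac1r-1+\frac{E^2}{\Gamma^2}\Big)=\frac{T^2}{r}+O(1),
\end{equation}
while $x_2$, $x_3$ and $r\,dx_3/dr$ stay bounded. For $l>0$ we also have $\dot r^2\sim l^2/r^3$ and $\dot B=-(5+O(r^2))B\dot r/r$. Equations \eqref{f1} and \eqref{f2} give
\begin{equation}
f_2=\frac{B\dot r}{r}\Big(\frac{7T^2}{2r}+O(1)\Big)\quad(l>0),\qquad
f_1=\frac{3\mu E}{2r}\Big(-\frac{2T^2}{r}+O(1)\Big)\quad(l=0).
\end{equation}
So the in-plane forces of such fields can sum to zero only if $\sum_jT_j^2=0$.

\emph{Step 2: closed paths.} Take a closed path in the $r$ plane that returns $\dot r$ and $\Gamma$ to their initial values. If $l=0$, assume also that $\oint d\zeta=0$. Going round it $n$ times adds $n\oint dT_j$ to $T_j$ and $n\oint dP_j$ to $P_j$. Equations \eqref{f1} and \eqref{f2} have no cross terms between in-plane and out-of-plane components. The out-of-plane terms become a combination of $1$ and $\exp(\pm2inl\oint d\zeta)$. The in-plane terms become a quadratic polynomial in $n$. Its leading coefficient is the summed force of the fields with constant $(T,P,\Theta)=(\oint dT_j,\oint dP_j,0)$. The sequence $n^2$ is linearly independent of $n$ and of geometric sequences, so this coefficient vanishes. By Step 1,
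\begin{equation}
\sum_j\Big(\oint dT_j\Big)^2=0 .
\label{period}
\end{equation}

\emph{Step 3: the energy.} Suppose that $E\ne1$. On a large circle, $\dot r$, $\Gamma$ and $\zeta$ are single-valued. The coefficient of $1/r$ in $dT/dr$ is $\pm\frac32(E^2-1)^{-5/2}\epsilon$. So \eqref{period} gives $\sum_j\epsilon_j^2=0$.

If $E=1$, we let $r\to\infty$ instead. Equations \eqref{Jac} and \eqref{quad} give $x_1^2=\frac4{25}\epsilon^2r^4+O(r^3)$, $x_2=O(r^{3/2})$, $x_3=O(r)$ and $v_2=O(1)$. Hence $f_1\to-\frac6{25}\epsilon^2$. In both cases, every $\epsilon_j$ vanishes.

\emph{Step 4: the angular momentum.} Suppose that $l>0$, and put $w=1/r$. Since $\epsilon_j=0$,
\begin{equation}
dT_j=-El\eta_j\frac{dw}{Q^{3/2}},\qquad Q(w)=\dot r^2=l^2w^3-l^2w^2+w+E^2-1 .
\end{equation}
If $dw/Q^{3/2}$ has a non-zero period on the Riemann surface of $\sqrt Q$, then \eqref{period} gives $\sum_j\eta_j^2=0$. Here the path is traversed twice if this is needed to restore $\Gamma$. There are three cases.

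(a) The roots of $Q$ are simple. If all periods vanished, $dw/Q^{3/2}$ would have a meromorphic primitive that is odd in $\sqrt Q$. Its only finite poles would be simple poles at the branch points. It would thus equal $p(w)/\sqrt Q$ for a polynomial $p$ with $Q\,dp/dw-\frac12p\,dQ/dw=1$. But the left side has degree $\deg p+2$, since its leading coefficient is proportional to $\deg p-\frac32$. So a non-zero period exists.

(b) $Q=l^2(w-w_1)^2(w-w_2)$ with $w_1\ne w_2$. The residue at $w_1$ is $\pm\frac{15}8l^{-3}(w_1-w_2)^{-7/2}$, which gives a non-zero period.

(c) $Q$ has a triple root, so $Q=3(w-\frac13)^3$. At one end, the real geodesic approaches $r=3$, with $w-\frac13$ asymptotically proportional to $\tau^{-2}$. Then $x_1=c_1\eta\tau^4+o(\tau^4)$ with $c_1\ne0$. Equations \eqref{Jac} and \eqref{quad} imply
\begin{equation}
\frac{d}{d\tau}\Big(\frac{x_2}{r\Gamma}\Big)=\frac{\eta}{r^2\Gamma^2}-\frac{2\omega x_1}{r\Gamma}.
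\end{equation}
Hence $x_2=c_2\eta\tau^5+o(\tau^5)$ with $c_2\neq0$, while $v_2=O(\tau^4)$ and $x_3$ is bounded. The coefficient of $\tau^{10}$ in $\sum_jf_1(\xi_j)$ is a positive multiple of $\sum_j\eta_j^2$.

Thus $\epsilon_j=l\eta_j=0$ in all cases, and the $T_j$ are real constants. Step 1 now gives $T_j=0$. So $x_1\equiv0$, which proves \eqref{claim} for non-circular geodesics.

\subsection{Circular geodesics}
\label{sec:circ}

On a circular orbit, $\omega^2=\mu$ and $\dot B=0$. By \eqref{tidal}, $x_3$ oscillates harmonically, and the in-plane Jacobi equations reduce to
\begin{equation}
\dot x_2=-2\omega x_1+\eta_0,\qquad \ddot x_1+\omega^2(1-3k^2)x_1=2\omega\eta_0,
\label{epi}
\end{equation}
with a constant $\eta_0$. Equation \eqref{f2} becomes
\begin{equation}
f_2=\frac{3\mu E}{r\Gamma}\Big[(1+2k^2)x_1x_2+\frac{2k^2}{\omega}(x_3\dot x_3-x_1\dot x_1)\Big].
\label{f2c}
\end{equation}

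If $3k^2>1$, then $x_1$ may contain terms $a_\pm e^{\pm\Omega\tau}$, where $\Omega=\omega\sqrt{3k^2-1}$. For these terms $x_2=\mp2\omega x_1/\Omega$ and $\dot x_1=\pm\Omega x_1$, so their two contributions to \eqref{f2c} have the same sign. Letting $\tau\to\pm\infty$ shows that $a_\pm=0$ for every $\xi_j$.

For every $k$, each component is now a polynomial plus a bounded oscillation. Suppose that the highest degree among the components $x_2$ is $n\ge1$. By \eqref{epi}, $x_1$ and $v_2$ are $O(\tau^{n-1})$. Then $\sum_jf_1(\xi_j)$ grows like $\tau^{2n}$, a contradiction. So all components are bounded.

Time averages of \eqref{epi} now give $\eta_0=2\omega\overline{x_1}$ and $(1-3k^2)\overline{x_1}=4\overline{x_1}$. Hence $\overline{x_1}=\eta_0=0$. For $3k^2\ge1$ this means $x_1\equiv0$. For $3k^2<1$, $x_1$ oscillates with a frequency below $\omega$, so $\overline{x_2^2}\ge4\overline{x_1^2}$. Since $v_2=-\omega x_1$, the average of \eqref{f1} obeys
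\begin{equation}
\overline{f_1}\ge\frac{3\mu E}{2r\Gamma}\big[4(1+2k^2)-(2+7k^2)\big]\overline{x_1^2}=\frac{3\mu E}{2r\Gamma}(2+k^2)\,\overline{x_1^2}.
\end{equation}
Summing over $j$ gives $x_1\equiv0$ again. This completes the proof of \eqref{claim}.

\subsection{Minimal deviation}
\label{sec:min}

Statement \eqref{claim} says that $\|f[\sigma]\|>0$ for every non-zero positive semi-definite $\sigma$. It is essential that degenerate matrices are included, since they are the limits of strongly squeezed states. The positive semi-definite matrices with $\Delta^2=1$ form a compact set. Therefore $\|f[\sigma]\|\ge\Delta^2/C$ for all states. For small enough $\delta$, this dominates the error term in \eqref{dist}. Together with \eqref{spread}, we obtain the main result.

\medskip\noindent\textbf{Result 3.} \emph{Let $\gamma$ be a compact segment, of positive length, of any time-like Schwarzschild geodesic that meets the exterior region. There are positive constants $c_*$, $C_*$, $\delta_*$ and $m_*$, depending only on $\gamma$ and $\tau_R$, such that for every $m\ge m_*$ and every $\delta_*$-localised state, pure or mixed,}
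\begin{equation}
c_*\Delta^2\le d\le C_*\Delta^2,\qquad\text{and hence}\qquad d\ge\frac{3c_*}{\tau_R}\,\frac1m .
\end{equation}

\medskip
The fundamental Gaussian mode has $\Delta^2=3/(m\tau_R)$. So the smallest deviation over all these states is exactly of the order of the Compton wavelength. The minimum of $\|f[\sigma]\|$ used above depends continuously on the curvature and its first derivative along the segment. For a given segment, Result 3 therefore persists under small smooth perturbations of the metric, such as a sufficiently slow rotation of the black hole.

\subsection{Radial fall}
\label{sec:radial}

The constant $c_*$ came from a compactness argument. For the radial fall studied in \cite{EK}, with $l=0$ and $E=1$, an explicit bound is available. Here $\dot r=-r^{-1/2}$. The radial Jacobi fields are spanned by $r^{-1/2}$ and $r^2$, and the transverse ones by $r^{1/2}$ and $r$. Let $\hat x_i$ be the solution of the Jacobi equation with operator initial data. By \eqref{f1}, the radial residual force is
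\begin{equation}
F=\frac{3m}{4r^4}\av{\hat x_2^2+\hat x_3^2-2\hat x_1^2}.
\label{Frad}
\end{equation}
Write $\hat x_1=\hat c_-r^{-1/2}+\hat c_+r^2$. The relation $[\hat x_1,\hat v_1]=i/m$ gives $[\hat c_-,\hat c_+]=-2i/(5m)$. Hence $\av{\hat c_-^2}\av{\hat c_+^2}\ge1/(25m^2)$.

The function $r^{5/2}F$ equals $-\frac{3m}2\big(\av{\hat c_-^2}r^{-5/2}+\av{\hat c_+^2}r^{5/2}\big)$ plus a combination of $1$ and $r^{\pm1/2}$. Let $\mathcal D=r\,d/dr$. The operator $\mathcal D^2(4\mathcal D^2-1)$ annihilates that combination and multiplies $r^{\pm5/2}$ by $150$. The inequality of arithmetic and geometric means then gives, with units restored,
\begin{equation}
\mathcal D^2(4\mathcal D^2-1)\big(r^{5/2}F\big)\le-90\,\hbar c\,\sqrt{r_s}
\label{sharp}
\end{equation}
for every state, mass and radius. The constant is sharp. At any chosen radius, equality holds for the covariance of a minimum-uncertainty Gaussian with $\av{\hat c_-^2}=r^5\av{\hat c_+^2}$.

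For the mode $|\vec n\rangle$ prepared at $r=a$, we put $\chi=r/a$. Equation \eqref{Frad} becomes
\begin{align}
F&=-\frac{3\tau_R}{4r^4}\big[(2n_1+1)W_\parallel-(n_2+n_3+1)W_\perp\big],\label{Fmode}\\
W_\parallel&=\frac1{25}\Big[(4\chi^{-1/2}+\chi^2)^2+\frac{4a^3}{\tau_R^2}(\chi^{-1/2}-\chi^2)^2\Big],\nonumber\\
W_\perp&=(2\chi^{1/2}-\chi)^2+\frac{4a^3}{\tau_R^2}(\chi^{1/2}-\chi)^2 .\nonumber
\end{align}
Replacing both $W_\parallel$ and $W_\perp$ by the flat-space value $1+\tau^2/\tau_R^2$ reproduces the radial force of \cite{EK}. However, the Jacobi fields squared in $W_\parallel$ are positive and convex in $\tau$, while those in $W_\perp$ are positive and concave. So $W_\parallel>1+\tau^2/\tau_R^2>W_\perp$ for $r<a$, and every mode $|n,n,n\rangle$ is pulled inwards.

The radial part of \eqref{Y} reads $(\mathcal D-2)(\mathcal D+\frac12)Y=r^3F/m$. For the fundamental mode and $r\ll a$, its solution is
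\begin{equation}
Y=-\frac{a}{25r^2}\Big(w_0^2+\frac{a^3}{m^2w_0^2}\Big)\big[1+O(\chi^{3/2})\big].
\end{equation}
Minimising the leading term over the waist gives a displacement $\frac2{25}(a/r_s)^{5/2}\,\hbar/mc$ at the horizon. As in Result 1, this applies at fixed $a$ for sufficiently large mass.

\section{Conclusions}
\label{sec:concl}

The mean trajectory of an exact localised Klein-Gordon solution has been shown to obey the closed equation \eqref{Y}, with the state-independent error bound \eqref{R1}. The exemption of spherical modes found in \cite{EK} holds only at first order in the curvature. Beyond that order, it survives on all geodesics only when the curvature is constant. Around a Schwarzschild black hole, no shaping, squeezing or mixing of a localised state restores geodesic motion on any orbit.

The mechanism has a classical part and a quantum part. Statement \eqref{claim} is classical: the centre of a small cloud of free particles deviates by an amount comparable to its squared spread in phase space. A classical cloud can be shrunk to a point, whereas the uncertainty principle keeps the spread of a wave function above the bound in \eqref{spread}.

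The results concern a free scalar test field over a fixed interval of proper time. The constants in Result 3 depend on the segment and have not been computed, although \eqref{sharp} gives a sharp explicit bound on the force for radial fall. Whether \eqref{claim} holds for all time-like geodesics of the Kerr geometry remains open.

\end{document}
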